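\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bbar}{\overline{\mathfrak{b}}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\env}{\mathcal{U}}
\newcommand{\Cla}{\mathcal{C}^{\mathrm{la}}}
\newcommand{\Csm}{\mathcal{C}^{\mathrm{sm}}}
\newcommand{\verma}[1]{M_{\bbar}(#1)}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\smInd}{sm-Ind}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{maintheorem}{Theorem~\ref{main}}

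\begin{document}

\title{A short proof of the BGG resolution for locally analytic principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $G$ be a quasi-split connected reductive $p$-adic group. We give a short proof of Jones's theorem that the BGG resolution induces an exact sequence of locally analytic principal series. The BGG resolution is a free resolution over the enveloping algebra of a maximal unipotent subgroup, and this reduces the theorem to termwise integration of power series.

\section{Introduction}

Principal series are the basic examples of locally analytic representations of a $p$-adic reductive group. A homomorphism of Verma modules gives a differential operator between two principal series, so the Bernstein--Gelfand--Gelfand (BGG) resolution \cite{BGG} gives a complex of them. The exactness of this complex is used to single out the classical $p$-adic automorphic forms among the overconvergent ones.

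Fix a quasi-split connected reductive group $G$ over a finite extension $L$ of $\Q_p$, opposite Borel subgroups $B = TN$ and $\Bbar = T\Nbar$, and a coefficient field $K$ which splits $G$. Let $G_1$ be a compact open subgroup with an Iwahori factorisation, put $\Bbar_1 = \Bbar \cap G_1$, and let $V$ be the irreducible algebraic representation of highest weight $\lambda$. Our purpose is to reprove the following result of Jones (Theorem~26 of \cite{Jones}).

\begin{maintheorem}
The BGG resolution of $V^*$ induces an exact sequence of $M$-representations
\begin{multline*}
0 \to V \otimes_K \smInd_{\Bbar_1}^{G_1}(\mathbf{1}) \to \Ind_{\Bbar_1}^{G_1}(\lambda) \to \bigoplus_{w \in W^{(1)}} \Ind_{\Bbar_1}^{G_1}(w \cdot \lambda) \to \\
\cdots \to \bigoplus_{w \in W^{(i)}} \Ind_{\Bbar_1}^{G_1}(w \cdot \lambda) \to \cdots \to \Ind_{\Bbar_1}^{G_1}(w_0 \cdot \lambda) \to 0.
\end{multline*}
\end{maintheorem}

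In this statement $\Ind$ and $\smInd$ are locally analytic and smooth induction, and $M$ is the monoid generated by $G_1$ and a cone in $T$. The remaining notation is fixed in \S\ref{ssnotation}.

The proof is as follows. Restriction to $N_1 = N \cap G_1$ identifies every principal series with the same space $A = \Cla(N_1, K)$. Verma modules are free of rank one over $\env(\n)$, so the complex of principal series computes
\[
\Ext^{\bullet}_{\env(\n)}(V^*, A).
\]
As an $\n$-module, $V^*$ is a successive extension of trivial modules. It therefore suffices to compute these groups with $V^*$ replaced by $K$, and that is the Poincar\'e lemma. The argument treats all degrees together, and it also gives the corresponding sequence for $G$ itself.

Jones's proof uses Emerton's theory of locally polynomial functions, a duality functor on weight modules, and expansions of analytic functions in weight vectors. It then passes to the limit by the theorem of Schneider and Teitelbaum \cite{STadm} that maps of admissible representations have closed image. For split groups, Orlik and Strauch obtain the sequence for $G$ from the exactness of their functor $\mathcal{F}^G_B$, which rests on the theory of distribution algebras (\S4.11 of \cite{OS}). We use none of these tools, and no topology on the function spaces enters our proof of exactness.

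The closest earlier approach goes through de Rham complexes. It tensors the de Rham complex with $V$, cuts out a summand by an infinitesimal character, and then determines the terms of that summand. It goes back to \cite{BGG} and Faltings \cite{Faltings}; see \cite{Jiang} for a recent $p$-adic instance. As we recall it, this is also the route by which Urban obtains a locally analytic BGG resolution for Iwahori subgroups in \S3.3 of \cite{Urban}. We share the Poincar\'e lemma with this approach. However, we have no summand to construct and no terms or maps to identify, because $\Ext$ can be computed from any free resolution.

The individual ingredients are known. Applying $\Hom_{\env(\n)}$ to the BGG resolution is how Bott's theorem on $\n$-cohomology is deduced from it (\cite{BGG}, \S6.6 of \cite{Humphreys}); see \S2.2 of \cite{HV} for a version with finite-dimensional coefficients. Lemma~\ref{poincare} is standard and appears in the proof of Proposition~3.1 of \cite{STdual}; we prove it here. The maps in the sequence are those of \cite{Jones}. Our contribution is the observation that these pieces suffice to prove the theorem.

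\subsection{The structure of the paper}

In \S\ref{sspaces} we set up principal series over compact open subsets of $\Bbar \backslash G$, and in \S\ref{smaps} we write down the maps between them. The $\Ext$ groups are computed in \S\ref{sext}, and Theorem~\ref{main} follows in \S\ref{sexact}. In \S\ref{sapp} we recall its consequence for overconvergent automorphic forms. Apart from textbook Lie theory and homological algebra, the proof of Theorem~\ref{main} quotes only the algebraic BGG resolution, which appears in its statement.

\subsection{Notation} \label{ssnotation}

Let $L$ be a finite extension of $\Q_p$ and $K$ a complete valued extension of $L$, with $|p| = p^{-1}$. The valuation of $K$ is assumed discrete in \cite{Jones}, but we shall not need this. Let $\mathbf{G}$ be a connected reductive group which is quasi-split over $L$ and split over $K$. Fix opposite Borel subgroups $\mathbf{B} = \mathbf{T}\mathbf{N}$ and $\overline{\mathbf{B}} = \mathbf{T}\overline{\mathbf{N}}$ defined over $L$. Italic letters denote groups of $L$-points. Gothic letters denote Lie algebras extended to $K$, so that $\g = \Lie(G) \otimes_L K$, and $\env$ denotes the enveloping algebra over $K$.

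We write $X(\mathbf{T})$ for the character group of $\mathbf{T}_K$. Its elements are also regarded as characters of $\Bbar$ and, by differentiation, of $\bbar$. Positive roots are those of $\mathbf{B}$, and $\rho$ is half their sum. The Weyl group of $\mathbf{G}_K$ is $W$, its elements of length $i$ form the set $W^{(i)}$, and its longest element $w_0$ has length $r = \dim N$. We put $w \cdot \mu = w(\mu + \rho) - \rho$. Throughout, $\lambda \in X(\mathbf{T})$ is dominant and $V$ is the irreducible representation of $\mathbf{G}_K$ of highest weight $\lambda$.

For a locally $L$-analytic manifold $Y$, the spaces of locally $L$-analytic and of locally constant functions $Y \to K$ are $\Cla(Y, K)$ and $\Csm(Y, K)$.

We fix a compact open subgroup $G_1 \subseteq G$ and write $J_1 = J \cap G_1$ for subgroups $J$ of $G$. We assume that $G_1$ has an Iwahori factorisation: the product map $\Nbar_1 \times T_1 \times N_1 \to G_1$ is an isomorphism of manifolds. Finally, $T^- = \{ t \in T : t^{-1} N_1 t \subseteq N_1 \}$, and $M$ is the submonoid of $G$ generated by $G_1 T^- G_1$.

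\section{Principal series over subsets of $\Bbar \backslash G$} \label{sspaces}

\begin{definition}
Let $\Omega \subseteq \Bbar \backslash G$ be compact and open, with preimage $\widetilde{\Omega} \subseteq G$. The \textbf{principal series over $\Omega$} of weight $\mu \in X(\mathbf{T})$ is
\[
I_\mu(\Omega) = \{ f \in \Cla(\widetilde{\Omega}, K) : f(by) = \mu(b) f(y) \text{ for all } b \in \Bbar,\ y \in \widetilde{\Omega} \}.
\]
\end{definition}

We view $\Csm(\Omega, K)$ as a space of left $\Bbar$-invariant functions on $\widetilde{\Omega}$. If $\Omega g \subseteq \Omega'$, then right translation $(gf)(y) = f(yg)$ maps $I_\mu(\Omega')$ to $I_\mu(\Omega)$ and $\Csm(\Omega', K)$ to $\Csm(\Omega, K)$.

The product map $\Bbar \times N \to G$ is an open immersion. So $N$ is an open subset of $\Bbar \backslash G$, and for $\Omega \subseteq N$ restriction of functions is an isomorphism
\begin{equation} \label{restrict}
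I_\mu(\Omega) \xrightarrow{\ \sim\ } \Cla(\Omega, K).
\end{equation}

Take $\Omega = N_1$. By the Iwahori factorisation $\widetilde{\Omega} = \Bbar N_1 = \Bbar G_1$, and restriction to $G_1$ gives
\begin{equation} \label{iwahori}
I_\mu(N_1) \cong \Ind_{\Bbar_1}^{G_1}(\mu), \qquad \Csm(N_1, K) \cong \smInd_{\Bbar_1}^{G_1}(\mathbf{1}).
\end{equation}
For $t \in T^-$ we have $\Bbar N_1 t = \Bbar t^{-1} N_1 t \subseteq \Bbar N_1$. Hence $\widetilde{\Omega} M \subseteq \widetilde{\Omega}$, and $M$ acts on the spaces \eqref{iwahori} by right translation.

We also need left translation. For $f \in \Cla(\widetilde{\Omega}, K)$, $b \in \Bbar$ and $X \in \Lie(G)$, put
\[
(b * f)(y) = f(b^{-1} y), \qquad (X * f)(y) = \frac{d}{ds} f(\exp(-sX) y) \Big|_{s = 0}.
\]
The second formula extends to an action of $\env(\g)$ by differential operators. These commute with right translation, with restriction to open subsets and with multiplication by locally constant functions, and they satisfy
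\begin{equation} \label{adjoint}
b * (u * f) = (\Ad(b) u) * (b * f).
\end{equation}
If $\Omega \subseteq N$, the same formula makes $\Cla(\Omega, K)$ a $\env(\n)$-module, and restriction $\Cla(\widetilde{\Omega}, K) \to \Cla(\Omega, K)$ is $\env(\n)$-linear.

\section{From the BGG resolution to maps between principal series} \label{smaps}

For $\mu \in X(\mathbf{T})$ let $\verma{\mu} = \env(\g) \otimes_{\env(\bbar)} K_{-\mu}$ be the Verma module of lowest weight $-\mu$. By the Poincar\'e--Birkhoff--Witt theorem it is a free $\env(\n)$-module on the generator $v_\mu = 1 \otimes 1$.

\begin{lemma} \label{operator}
Let $\psi : \verma{\mu} \to \verma{\nu}$ be $\env(\g)$-linear, and write $\psi(v_\mu) = u_\psi v_\nu$ with $u_\psi \in \env(\n)$. Then $f \mapsto u_\psi * f$ maps $I_\nu(\Omega)$ to $I_\mu(\Omega)$.
\end{lemma}

\begin{proof}
The formula $b(u v_\nu) = \nu(b)^{-1} (\Ad(b) u) v_\nu$, for $u \in \env(\g)$, defines a locally finite algebraic action of $\overline{\mathbf{B}}_K$ on $\verma{\nu}$ whose derivative is the given action of $\bbar$. Now $\bbar$ acts on $u_\psi v_\nu$ by $-\mu$. Since $\overline{\mathbf{B}}_K$ is connected and $K$ has characteristic zero, each $b \in \Bbar$ acts on this vector by $\mu(b)^{-1}$.

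Let $f \in I_\nu(\Omega)$, so that $b * f = \nu(b)^{-1} f$ for $b \in \Bbar$ and $X * f = -\nu(X) f$ for $X \in \bbar$. Then $u v_\nu \mapsto u * f$ is a well-defined map $\verma{\nu} \to \Cla(\widetilde{\Omega}, K)$, and it is $\Bbar$-equivariant by \eqref{adjoint}. Therefore $b * (u_\psi * f) = \mu(b)^{-1} (u_\psi * f)$, which says that $u_\psi * f \in I_\mu(\Omega)$.
\end{proof}

The \textbf{BGG resolution} of $V^*$ (\cite{BGG}, Chapter~6 of \cite{Humphreys}) is an exact sequence of $\env(\g)$-modules
\begin{equation} \label{bgg}
0 \to C_r \xrightarrow{\partial} \cdots \xrightarrow{\partial} C_0 \xrightarrow{\varepsilon} V^* \to 0, \qquad C_i = \bigoplus_{w \in W^{(i)}} \verma{w \cdot \lambda}.
\end{equation}
It is usually stated for complex semisimple Lie algebras. It is defined over $\Q$ with respect to a Chevalley basis, so it holds for the split algebra $[\g, \g]$ over $K$. It then holds for $\g$, because the centre of $\g$ acts on every term by $-\lambda$.

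The vector $\xi_0 = \varepsilon(v_\lambda)$ is a lowest weight vector of $V^*$, so $\xi_0(bv) = \lambda(b) \xi_0(v)$ for $b \in \Bbar$ and $v \in V$. For $w' \in W^{(i+1)}$ write
\[
\partial v_{w' \cdot \lambda} = \sum_{w \in W^{(i)}} u_{w', w} \, v_{w \cdot \lambda}, \qquad u_{w', w} \in \env(\n).
\]
Put $I^i(\Omega) = \bigoplus_{w \in W^{(i)}} I_{w \cdot \lambda}(\Omega)$. The sequence induced by \eqref{bgg} is
\begin{equation} \label{sequence}
0 \to V \otimes_K \Csm(\Omega, K) \xrightarrow{d_{-1}} I^0(\Omega) \xrightarrow{d_0} I^1(\Omega) \to \cdots \to I^r(\Omega) \to 0,
\end{equation}
where
\[
d_{-1}(v \otimes \varphi)(y) = \varphi(y) \, \xi_0(yv), \qquad
d_i \big( (f_w)_w \big) = \Big( \sum_{w \in W^{(i)}} u_{w', w} * f_w \Big)_{w'}.
\]
For $i \geq 0$ the map $d_i$ lands in $I^{i+1}(\Omega)$ by Lemma~\ref{operator}. These are the maps of \cite{Jones}, where $u * f$ is written $u_L f$. The formulae show that they commute with every right translation from $\Omega'$ to $\Omega$, where on the first term $g(v \otimes \varphi) = gv \otimes g\varphi$.

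\section{Ext groups over $\env(\n)$} \label{sext}

In this section $\Omega$ is a compact open subset of $N$, and $A$ is the $\env(\n)$-module $\Cla(\Omega, K)$.

\begin{lemma}[Poincar\'e lemma] \label{poincare}
We have $\Hom_{\env(\n)}(K, A) = \Csm(\Omega, K)$, and $\Ext^i_{\env(\n)}(K, A) = 0$ for $i \geq 1$.
\end{lemma}

\begin{proof}
These groups are the cohomology of the Chevalley--Eilenberg complex $\Hom_K(\bigwedge^\bullet \n, A)$ (\S7.7 of \cite{Weibel}). As $X$ runs over a basis of $\Lie(N)$, the vector fields $f \mapsto X * f$ trivialise the tangent bundle of $\Omega$. So $\Hom_K(\bigwedge^i \n, A)$ is the space of $K$-valued locally analytic $i$-forms on $\Omega$, and the Chevalley--Eilenberg differential is the usual formula for the exterior derivative $d$. A locally analytic function $f$ has $df = 0$ exactly when it is locally constant, which proves the first claim.

Let $\omega$ be a closed $i$-form with $i \geq 1$. Every open cover of $\Omega$ is refined by a finite partition into open sets, so it is enough to find a primitive near each point. Choose coordinates $x_1, \ldots, x_r$ centred at the point. On a small polydisc we can expand $\omega = \sum_{m \geq 1} \omega_m$, where $\omega_m$ is a polynomial form, homogeneous of degree $m$ when each $x_j$ and each $dx_j$ has degree one. Since $d$ preserves this degree, each $\omega_m$ is closed. Let $\iota$ be contraction with the Euler field $\sum x_j \, \partial / \partial x_j$. Cartan's formula gives
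\[
m \, \omega_m = (d\iota + \iota d) \, \omega_m = d \iota \, \omega_m .
\]
As $|1/m| \leq m$, the series $\sum_{m \geq 1} \iota \omega_m / m$ converges on any polydisc of strictly smaller radius, and there it is a primitive of $\omega$.
\end{proof}

For a finite-dimensional algebraic representation $E$ of $\mathbf{N}_K$, define
\[
\eta_E : E \otimes_K \Csm(\Omega, K) \to \Hom_{\env(\n)}(E^*, A), \qquad
\eta_E(v \otimes \varphi)(\xi)(n) = \varphi(n) \, \xi(nv).
\]
The map $\eta_E(v \otimes \varphi)$ is $\env(\n)$-linear, because $X \in \n$ sends the function $\xi(nv)$ of $n$ to $-\xi(Xnv) = (X\xi)(nv)$. Clearly $\eta_E$ is natural in $E$.

\begin{proposition} \label{ext}
The map $\eta_E$ is an isomorphism, and $\Ext^i_{\env(\n)}(E^*, A) = 0$ for $i \geq 1$.
\end{proposition}

\begin{proof}
For $E = K$ this is Lemma~\ref{poincare}. We argue by induction on $\dim E$. Since $\mathbf{N}$ is unipotent, a non-zero $E$ has a non-zero fixed vector, so there is an exact sequence $0 \to K \to E \to F \to 0$. Apply $\Ext^\bullet_{\env(\n)}(-, A)$ to its dual. For $i \geq 1$ the group $\Ext^i_{\env(\n)}(E^*, A)$ lies between the corresponding groups for $K$ and $F^*$, so it vanishes. In degree zero we get an exact sequence
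\[
0 \to \Hom_{\env(\n)}(K, A) \to \Hom_{\env(\n)}(E^*, A) \to \Hom_{\env(\n)}(F^*, A) \to 0.
\]
As $\eta_K$ and $\eta_F$ are isomorphisms, so is $\eta_E$, by the five lemma.
\end{proof}

\section{Exactness for $G_1$ and for $G$} \label{sexact}

\begin{proposition} \label{exact}
The sequence \eqref{sequence} is exact for every compact open subset $\Omega$ of $\Bbar \backslash G$.
\end{proposition}

\begin{proof}
Suppose first that $\Omega \subseteq N$, and put $A = \Cla(\Omega, K)$. The $\env(\n)$-module $C_i$ is free on the vectors $v_{w \cdot \lambda}$ with $w \in W^{(i)}$. By \eqref{restrict} we therefore have isomorphisms
\[
I^i(\Omega) \xrightarrow{\ \sim\ } \Hom_{\env(\n)}(C_i, A), \qquad (f_w)_w \longmapsto \big( v_{w \cdot \lambda} \mapsto f_w|_\Omega \big).
\]
They carry $d_i$ to composition with $\partial$, since each $u_{w', w}$ lies in $\env(\n)$ and so commutes with restriction to $\Omega$. They carry $d_{-1}(v \otimes \varphi)$ to $\eta_V(v \otimes \varphi) \circ \varepsilon$, since the latter sends $v_\lambda$ to the function $\varphi(n) \xi_0(nv)$. As $\eta_V$ is an isomorphism, \eqref{sequence} is isomorphic to
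\[
0 \to \Hom_{\env(\n)}(V^*, A) \to \Hom_{\env(\n)}(C_0, A) \to \cdots \to \Hom_{\env(\n)}(C_r, A) \to 0.
\]
This is exact at its first two terms by left exactness of $\Hom$. Because \eqref{bgg} is a free resolution over $\env(\n)$, its cohomology at $\Hom_{\env(\n)}(C_i, A)$ for $i \geq 1$ is $\Ext^i_{\env(\n)}(V^*, A)$, which is zero by Proposition~\ref{ext}.

The open sets $Ng$ cover $\Bbar \backslash G$, so a general $\Omega$ is a finite disjoint union of compact open sets $\Omega_j \subseteq N g_j$. The sequence for $\Omega$ is the direct sum of the sequences for the $\Omega_j$. Right translation by $g_j$ identifies the sequence for $\Omega_j$ with that for $\Omega_j g_j^{-1} \subseteq N$, which is exact.
\end{proof}

\begin{theorem} \label{main}
The BGG resolution of $V^*$ induces an exact sequence of $M$-representations
\begin{multline*}
0 \to V \otimes_K \smInd_{\Bbar_1}^{G_1}(\mathbf{1}) \to \Ind_{\Bbar_1}^{G_1}(\lambda) \to \bigoplus_{w \in W^{(1)}} \Ind_{\Bbar_1}^{G_1}(w \cdot \lambda) \to \\
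\cdots \to \bigoplus_{w \in W^{(i)}} \Ind_{\Bbar_1}^{G_1}(w \cdot \lambda) \to \cdots \to \Ind_{\Bbar_1}^{G_1}(w_0 \cdot \lambda) \to 0.
\end{multline*}
\end{theorem}

\begin{proof}
Take $\Omega = N_1$ in Proposition~\ref{exact} and use \eqref{iwahori}. The maps are $M$-equivariant because they commute with right translations.
\end{proof}

\begin{corollary}
The same sequence with $G$ and $\Bbar$ in place of $G_1$ and $\Bbar_1$ is an exact sequence of $G$-representations.
\end{corollary}

\begin{proof}
Take $\Omega = \Bbar \backslash G$, which is compact.
\end{proof}

\begin{remark}
In \cite{Jones} the spaces \eqref{iwahori} are embedded in principal series for $G$ by extension by zero. In those terms $M$ acts by translating and then restricting to $\Bbar N_1$. The $d_i$ commute with extension by zero, so they are also equivariant for every translation which preserves the functions supported in $\Bbar N_1$.
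\end{remark}

\begin{remark}
The sequences stay exact when all the inducing characters are multiplied by a smooth character $\chi$ of $T$, the maps being given by the same formulae. Indeed, with $\Omega_j$ and $g_j$ as above, define $\varphi_\chi$ on $\widetilde{\Omega}_j$ by $\varphi_\chi(b n g_j) = \chi(b)$. This function is locally constant and nowhere zero, and multiplication by it is a linear isomorphism from \eqref{sequence} to the twisted sequence.
\end{remark}

\section{Application to overconvergent $p$-adic automorphic forms} \label{sapp}

We finish by recalling how Jones deduces his second theorem from the first (\S12 of \cite{Jones}). Nothing in this section is new.

Let $\mathbf{H}$ be a connected reductive group over a number field $F$, with $\mathbf{H}(F \otimes_\Q \R)$ compact modulo centre. Suppose that $\mathbf{G}$ is its base change to $L = F_{\mathfrak{p}}$, and take $G_1$ as in \S12 of \cite{Jones}. A character of $T$ or a representation of $M$ is called arithmetical if it is trivial on a subgroup of finite index in $\mathbf{Z_H}(\mathfrak{o}_F)$. To a tame type $e$, Loeffler attaches an exact functor $e\mathcal{L}$ on arithmetical representations (see the proof of Corollary~3.3.5 of \cite{Loeffler}). Its value on $\Ind_{\Bbar_1}^{G_1}(\mu)$ is the space $M(e, K_\mu)$ of overconvergent forms of weight $\mu$ (see the proof of Proposition~3.10.1 of \cite{Loeffler}). Its value on $V \otimes_K \smInd_{\Bbar_1}^{G_1}(\mathbf{1})$ is the classical subspace $M(e, K_\lambda)^{\mathrm{cl}}$.

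\begin{theorem}
For $\lambda$ dominant and arithmetical there is an exact sequence
\begin{multline*}
0 \to M(e, K_\lambda)^{\mathrm{cl}} \to M(e, K_\lambda) \to \bigoplus_{w \in W^{(1)}} M(e, K_{w \cdot \lambda}) \to \\
\cdots \to \bigoplus_{w \in W^{(i)}} M(e, K_{w \cdot \lambda}) \to \cdots \to M(e, K_{w_0 \cdot \lambda}) \to 0.
\end{multline*}
\end{theorem}

\begin{proof}
Each $w \cdot \lambda - \lambda$ lies in the root lattice, so the centre of $G$ acts by $\lambda$ on every term in Theorem~\ref{main}. All the terms are therefore arithmetical, and we may apply the exact functor $e\mathcal{L}$.
\end{proof}

\end{document}
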